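# The correspondence theorem for Bergman–Toeplitz algebras holds exactly in rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Fock space, the Berezin transform of an element of the Toeplitz algebra determines which symbols are needed to approximate it. We prove that the same principle holds on the weighted Bergman spaces of an irreducible bounded symmetric domain if and only if the domain is a ball. On the ball, Suárez's approximation maps have norm of exact order $\log k$, and explicit averages of them are completely positive and converge precisely on the Toeplitz algebra. This identifies the Toeplitz algebra with the closure of the domain of the invariant Laplacian. It also gives density of invariant Toeplitz operators for every group of automorphisms.

## 1. Introduction

Let $\Omega$ be an irreducible bounded symmetric domain of genus $p$. Let $G$ be the identity component of its automorphism group and $\lambda$ the invariant measure. For $\nu>p-1$, let $H=H_\nu$ be the standard weighted Bergman space, with reproducing kernels $K_z$ and normalized kernels $k_z$. The domains of rank one are the balls $\mathbb B^n$, where $\nu>n$ and $K_w(z)=(1-\langle z,w\rangle)^{-\nu}$.

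Write $(u\otimes v)f=\langle f,v\rangle u$. Toeplitz operators and Berezin transforms are
$$T_f=c_\nu\int f(z)\,k_z\otimes k_z\,d\lambda(z),\qquad \widetilde S(z)=\langle Sk_z,k_z\rangle ,$$
with $T_1=I$. The *Toeplitz algebra* $\mathcal T$ is the C\*-algebra generated by $\{T_f:f\in L^\infty\}$. The group $G$ acts on $H$ by a projective representation $\pi$, and we put $\alpha_g(S)=\pi(g)S\pi(g)^*$. *Radial* means invariant under the stabilizer of $0$.

For radial $\psi\in L^1(\lambda)$ put $\psi*f(g0)=\int\psi(u)f(gu)\,d\lambda(u)$. Let $BUC(\Omega)$ be the space of bounded functions that are uniformly continuous in the Bergman metric. Call a closed subspace $A\subset BUC(\Omega)$ *admissible* if $\psi*A\subset A$ for all such $\psi$. Examples are $C_0(\Omega)$ and the functions invariant under any subgroup of $G$. The *correspondence principle* for $A$ is the equality
$$\overline{\{T_f:f\in A\}}^{\,\|\cdot\|}=\{S\in\mathcal T:\widetilde S\in A\}.\tag{C}$$

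### Previous results

*Fock space.* Esmeral and Maximenko [EM] proved that radial Toeplitz operators are dense in the C\*-algebra they generate. Xia [X] proved that Toeplitz operators are dense in the whole Toeplitz algebra. Building on Werner [W], Fulsche [F] proved (C) for all translation-invariant $A$. Dewage and Mitkovski [DM] obtained the density theorem for subgroups of the affine unitary group.

*Bergman spaces.* We use the following theorem of Xia [X], extended to all weights and domains by Dewage [D]:
$$\mathcal T=\overline{\{T_f:f\in L^\infty\}}^{\,\|\cdot\|}.\tag{1}$$
Algebras generated by restricted classes of symbols are studied by localization in [WZ, D]. On the ball, (C) for $A=C_0$ is Suárez's compactness theorem [S3]. For radial functions it is proved in [S2, BHV, DDMO], and on general domains in [DDO]. The radial part of $\mathcal T$ is characterized by invariant differential operators in [S4, DDO].

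The radial results rest on Suárez's higher Berezin transforms $B_k$ [S1, S2]. He asked whether $T_{B_kS}\to S$ for every $S\in\mathcal T$, which would imply (C) in general. Mitkovski and Ouyang [MO] recently showed that this fails on the disc, even for a compact $S$.

### New results

**Theorem A.** *The equality (C) holds for every admissible $A$ if and only if $\Omega$ is a ball. If $\Omega$ has rank at least two, there are $S\in\mathcal T$ and $\delta>0$ such that*
$$\|S-T_{\psi*\widetilde S}\|\ge\delta\quad\text{for every radial }\psi\in L^1(\lambda).$$

On the ball the approximation is explicit. Put
$$\Delta=(1-|z|^2)\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\partial_i\bar\partial_j,$$
$$B_kS=\prod_{j=0}^{k-1}\Big(1-\frac{\Delta}{(\nu+j)(\nu+j-n)}\Big)\widetilde S,\qquad \Phi_k(S)=T_{B_kS}.$$
For $\varepsilon>0$ define probability weights
$$w_k(\varepsilon)=\frac1{Z_\varepsilon}\frac{(\nu)_k(\nu-n)_k}{k!\,(2\nu-n+\varepsilon)_k},\qquad Z_\varepsilon=\frac{\Gamma(2\nu-n+\varepsilon)\Gamma(\varepsilon)}{\Gamma(\nu+\varepsilon)\Gamma(\nu-n+\varepsilon)} .$$
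They sum to $1$ by Gauss's formula. Let $\mathcal D$ be the set of $S\in B(H)$ such that $\Delta\widetilde S$ is the Berezin transform of a bounded operator. That operator is denoted $\Delta S$.

**Theorem B.** *Let $\Omega=\mathbb B^n$ and $\nu>n$.*

*(a) As maps on $B(H)$, $\|\Phi_k\|\asymp\log(k+2)$.*

*(b) The series $\Lambda_\varepsilon=\sum_k w_k(\varepsilon)\Phi_k$ converges absolutely, and $\Lambda_\varepsilon$ is unital and completely positive.*

*(c) For $S\in B(H)$ the following are equivalent:*

1. *$S\in\mathcal T$;*
2. *$\|\Lambda_\varepsilon S-S\|\to0$ as $\varepsilon\to0$;*
3. *$S$ is in the norm closure of $\mathcal D$.*

*Moreover, for $S\in\mathcal D$,*
$$\|S-T_{B_kS}\|\le C\,\frac{\log(k+2)}{k+1}\,\|\Delta S\|.$$

On the disc, unboundedness of $\|\Phi_k\|$ is due to [MO]. The essential point in (a) is the upper bound.

**Corollary C.** *Let $L$ be any subgroup of $\operatorname{Aut}(\mathbb B^n)$. Every $S\in\mathcal T$ commuting with $\pi(L)$ is a norm limit of Toeplitz operators with bounded $L$-invariant symbols.*

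The group need not be compact or amenable, so averaging over $L$ is unavailable. We do not decide whether Corollary C itself holds in higher rank.

## 2. Tools

**Berezin transforms.** Let $D$ be an invariant differential operator. Cauchy estimates at $0$ and covariance give $D\widetilde S\in BUC$ and $\|D\widetilde S\|_\infty\le C_D\|S\|$. If $(\psi_i)$ is a radial approximate identity in $C_c^\infty$, then
$$(D^t\psi_i)*\widetilde S=\psi_i*D\widetilde S\longrightarrow D\widetilde S\quad\text{uniformly}.\tag{2}$$
By dominated convergence, the maps $S\mapsto T_{D\widetilde S}$ and $S\mapsto T_{\psi*\widetilde S}$ are normal, that is, weak\*-continuous. They commute with every $\alpha_g$.

**Other quantizations.** For a radial trace-class operator $C$, put
$$Q_Cf=c_\nu\int f(z)\,\alpha_{g_z}(C)\,d\lambda(z),\qquad g_z0=z.$$
If $C\ge0$ and $\operatorname{tr}C=1$, the orthogonality relations for $\pi$ show that $Q_C$ is unital and positive, hence completely positive. Consequently, for self-adjoint $C$,
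$$\|Q_Cf\|\le\|C\|_1\|f\|_\infty.\tag{3}$$

**The diagonal of a map.** Normal maps on $B(H)$ correspond isometrically, by restriction, to bounded maps from the compact operators to $B(H)$. The *diagonal* of such a map $\Psi$ is
$$m_\Psi(z,w)=\langle\Psi(k_z\otimes k_w)k_w,k_z\rangle .$$
It determines $\Psi$, because $\langle\Psi(K_{z'}\otimes K_{w'})K_w,K_z\rangle$ is holomorphic in $(z,w')$ and antiholomorphic in $(z',w)$.

Write $\|m\|_{\rm map}$ for the norm of the normal map with diagonal $m$, and set it equal to $\infty$ if there is no such map. This norm satisfies Minkowski's integral inequality. Measurability is automatic, since the matrix entries of the map in a polynomial basis are linear combinations of derivatives of $m$ at the origin.

**Schur norms.** For a kernel $m$, put
$$\|m\|_{\rm Sch}=\inf\{\|\xi\|_\infty\|\eta\|_\infty:\ m(z,w)=\langle\xi(z),\eta(w)\rangle\},$$
where $\xi,\eta$ take values in a Hilbert space. This is the norm of entrywise multiplication $X\mapsto m\circ X$ on finitely supported matrices [P, Theorem 5.1]. For continuous $m$ one may take $\xi,\eta$ weakly continuous with values in $\ell^2$, by projecting each in turn onto the closed span of the other.

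Suppose that $(g_i)_{i\in I}\subset G$ and that the sets $g_iU$ have bounded overlap for each compact $U\subset\Omega$. The sub-mean value inequality shows that
$$V_z:\ell^2(I)\to H,\qquad \delta_i\mapsto\pi(g_i)K_z,\tag{4}$$
is bounded, locally uniformly in $z$. In particular $V:\delta_i\mapsto k_{g_i0}$ is bounded.

Let $X,Y$ be finitely supported matrices on $I$, and let $\theta,\theta'$ be diagonal matrices of independent random signs. With $m_\Psi$ restricted to the points $g_i0$, expanding both sides gives
$$\operatorname{tr}\big(Y(m_\Psi\circ X)\big)=\mathbb E\,\operatorname{tr}\big(V\theta'Y\theta V^*\;\Psi(V\theta X\theta'V^*)\big).\tag{5}$$
So this restriction of $m_\Psi$ has Schur norm at most $\|V\|^4\|\Psi\|$.

## 3. The upper bound for $\|\Phi_k\|$

In Sections 3–5, $\Omega=\mathbb B^n$. Implied constants and the exponent $N$ depend only on $n$ and $\nu$, and $N$ may change from line to line. We write $\langle\tau\rangle=1+|\tau|$.

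### 3.1. Formulas

Take $d\lambda=(1-|z|^2)^{-n-1}dv$, where $v$ is normalized volume. Put
$$x(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2},\qquad c_a=\frac{\Gamma(a)}{n!\,\Gamma(a-n)},\qquad \mathcal B_af=c_a\int x(\cdot,u)^af(u)\,d\lambda(u).$$
The kernels $c_ax^a$ form an approximate identity as $a\to\infty$. From $\Delta x^a=a(a-n)x^a-a^2x^{a+1}$ we get
$$\Big(1-\frac{\Delta}{a(a-n)}\Big)c_ax^a=c_{a+1}x^{a+1}.$$
Since $\widetilde{T_f}=\mathcal B_\nu f$, differentiation and integration by parts give
$$B_kT_f=\mathcal B_{\nu+k}f,\qquad \widetilde{\Phi_kS}=\mathcal B_{\nu+k}\widetilde S.\tag{6}$$

We use the following standard facts about the spherical functions $\varphi_s={}_2F_1(s,n-s;n;1-1/x)$; see [K]. They are bounded by $1$ for $0\le\operatorname{Re}s\le n$ and positive definite for $\operatorname{Re}s=n/2$. In each variable they are eigenfunctions of all radial convolutions. In particular, for $a>n$,
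$$\mathcal B_a\varphi_s=b_a(s)\varphi_s,\qquad b_a(s)=\frac{\Gamma(a-s)\Gamma(a+s-n)}{\Gamma(a)\Gamma(a-n)}.$$
For $\operatorname{Re}a>n/2$, spherical inversion gives $x^a=I_a$, where
$$I_a=\frac1{2\pi i}\int_{\operatorname{Re}s=n/2}q_a(s)\varphi_s\,ds,\qquad q_a(s)=\frac{\Gamma(a-s)\Gamma(a+s-n)}{\Gamma(a)^2}\cdot\frac{\Gamma(s)^2\Gamma(n-s)^2}{2\Gamma(n)\Gamma(2s-n)\Gamma(n-2s)}.\tag{7}$$

**Lemma 1.** *Let $\mu=\nu+k$. The diagonal of $\Phi_k$ is*
$$m_k=\frac{c_\mu}{c_{\mu+\nu}}\,{}_2F_1(\nu,\nu;\mu+\nu;1-1/x).$$
*For $k\ge1$ and $0<\sigma\le1/4$, writing $a=\sigma+i\tau$,*
$$m_k=\frac1{2\pi}\int_{\mathbb R}M_k(a)\,x^a\,d\tau,\qquad |M_k(a)|\lesssim k^\sigma|a|^{-1}\langle\tau\rangle^Ne^{-3\pi|\tau|/2}.\tag{8}$$

*Proof.* By invariance we may take $w=0$. Polarizing the second identity in (6) gives
$$m_k(z,0)=(1-|z|^2)^\nu c_\mu\int\frac{(1-|u|^2)^{\mu+\nu}\,d\lambda(u)}{(1-\langle u,z\rangle)^\nu(1-\langle z,u\rangle)^\mu}.$$
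Expanding in power series, this equals $\frac{c_\mu}{c_{\mu+\nu}}x^\nu\,{}_2F_1(\nu,\mu;\mu+\nu;|z|^2)$. Pfaff's transformation gives the first claim.

Barnes's integral [DLMF, 15.6.7] gives (8) with
$$M_k(a)=\frac{c_\mu}{c_{\mu+\nu}}\,\frac{\Gamma(2\nu+k)\Gamma(k+a)}{\Gamma(\nu+k)^2}\,\frac{\Gamma(a)\Gamma(\nu-a)^2}{\Gamma(\nu)^2}.$$
The bound follows from $|\Gamma(k+a)|\le\Gamma(k+\sigma)$ and Stirling's formula. ∎

We therefore need a bound for $\|x^a\|_{\rm map}$ whose exponential rate in $|\tau|$ is less than $3\pi/2$. We first estimate Schur norms and then convert them into norms of maps.

### 3.2. Schur norms

**Lemma 2.** *For $0<\operatorname{Re}a\le n$ and $\tau=\operatorname{Im}a$,*
$$\|x^a\|_{\rm Sch}\lesssim|a|\langle\tau\rangle^N/\operatorname{Re}a.$$

*Proof.* As in [CH], we pass to the Heisenberg group $\mathbb H=\mathbb C^{n-1}\times\mathbb R$. In Siegel coordinates $(g,y)\in\mathbb H\times(0,\infty)$,
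$$x=\frac{4yy'}{|W|^2},\qquad W=y+y'+|\zeta|^2+it,\qquad(\zeta,t)=g^{-1}g'.$$
Choose a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
$$F_a(u)=2a\chi(u)+u\chi'(u)(1-u^{-2a}).$$
Then $u^{2a-1}F_a(u)$ is the derivative of $\chi u^{2a}+1-\chi$, so its integral over $(0,\infty)$ is $1$. Hence
$$x^a=4^a\int_0^\infty(y/r)^a(y'/r)^a\,F_a(|W|/r)\,\frac{dr}r.\tag{9}$$
The integrand vanishes unless $y,y'\le r$.

The kernel $F_a(|W|)$ is the restriction of a smooth function of $(y,y',g^{-1}g')\in\mathbb R^2\times\mathbb H$ with fixed compact support. Each $C^j$ norm of that function is $O(|a|\langle\tau\rangle^j)$.

A smooth function $h$ on $\mathbb H$ with fixed compact support lies in the Fourier algebra, with norm $\lesssim\|h\|_{C^N}$ [E]. That norm dominates the Schur norm of $h(g^{-1}g')$. Fourier inversion in $(y,y')$ therefore gives
$$\|F_a(|W|)\|_{\rm Sch}\lesssim|a|\langle\tau\rangle^N.$$

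Dilating a factorization of this kernel gives one for $F_a(|W|/r)$ with the same bounds. Take the direct integral of these factorizations in (9), and use
$$\int_y^\infty(y/r)^{2\operatorname{Re}a}\,\frac{dr}r=\frac1{2\operatorname{Re}a}.\qquad∎$$

Fix $0<\sigma\le\min(\frac14,\frac{\nu-n}2)$. Let $\Sigma$ be the set of $a$ with $\operatorname{Re}a\in\sigma+\mathbb Z_{\ge0}$ and $\operatorname{Re}a<n/2$. We continue to write $\tau=\operatorname{Im}a$.

Continue the identity $x^a=I_a$ analytically to $a\in\Sigma$. The poles $s=a+j$ and $s=n-a-j$ cross the contour. They contribute equally, by the symmetry $s\leftrightarrow n-s$. We obtain
$$x^a=I_a+\sum_{j\ge0,\ a+j\in\Sigma}r_j(a)\varphi_{a+j},\tag{10}$$
where
$$r_j(a)=\frac{(-1)^j(a)_j^2\,\Gamma(n-a-j)^2}{j!\,(2a+j-n)_j\,\Gamma(n)\,\Gamma(n-2a-2j)}.$$
Here $\operatorname{Re}(n-2a-2j)\ge\frac12$, and each factor of $(2a+j-n)_j$ has modulus at least $1$. By Stirling's formula,
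$$|r_0(a)|^{\pm1}\lesssim\langle\tau\rangle^N,\qquad|r_j(a)|\lesssim|a|^2\langle\tau\rangle^N\quad(j\ge1).\tag{11}$$

With $s=n/2+it$, we also have
$$\int_{\mathbb R}|q_a(s)|\,dt\lesssim\frac{|a|^2\langle\tau\rangle^N}{\sigma}\qquad(a\in\Sigma),\tag{12}$$
$$\int_{\mathbb R}\frac{|q_a(s)|}{b_\nu(s)}\,dt\lesssim\frac{|a|^2\langle\tau\rangle^Ne^{\pi|\tau|}}{\sigma}\qquad(\operatorname{Re}a=\sigma).\tag{13}$$
To verify these, put $d=\operatorname{Re}a-n/2$. The second fraction in $q_a$ is $O(\langle t\rangle^{2n-1})$, and
$$|\Gamma(d+iy)|\lesssim\langle y\rangle^{d-1/2}e^{-\pi|y|/2}\big(1+|\sigma+iy|^{-1}\big),$$
$$|\Gamma(a)|^{-2}\lesssim|a|^2\langle\tau\rangle^Ne^{\pi|\tau|},\qquad b_\nu(s)^{-1}\lesssim\langle t\rangle^{n+1-2\nu}e^{\pi|t|}.$$
The two factors with $y=\tau\pm t$ contribute $e^{-\pi\max(|\tau|,|t|)}$. Their singular parts cost at most $O(1/\sigma)$, by Cauchy–Schwarz. For $|t|\ge2|\tau|+1$, the integrand in (12) decays exponentially. In the same range, the power of $|t|$ in (13) is $2(\sigma+n-\nu)-1\le-1-(\nu-n)$. This proves both estimates.

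**Lemma 3.** *For $a\in\Sigma$, $\|\varphi_a\|_{\rm Sch}\lesssim|a|\langle\tau\rangle^N/\sigma$.*

*Proof.* On $\operatorname{Re}s=n/2$, positive definiteness gives $\|\varphi_s\|_{\rm Sch}=1$. So (12) bounds $\|I_a\|_{\rm Sch}$. Solve (10) for $\varphi_a$, and use Lemma 2, (11), and downward induction on $\operatorname{Re}a$. ∎

### 3.3. From kernels to maps

**Lemma 4.** *For $0\le\operatorname{Re}s\le n/2$ and $\tau=\operatorname{Im}s$,*
$$\|\varphi_s\|_{\rm map}\lesssim\langle\tau\rangle^Ne^{(2\pi-2)|\tau|}\,\|\varphi_s\|_{\rm Sch}.$$
*If $\operatorname{Re}s=n/2$, then $\|\varphi_s\|_{\rm map}=1/b_\nu(s)$.*

*Proof.* The radial operator $T=T_{\varphi_s(\cdot,0)}$ acts by a scalar $t_j$ on the homogeneous polynomials of degree $j$. Let $C$ be the projection onto these polynomials divided by its rank, and put $Q=Q_C$.

Given a factorization $\varphi_s(z,w)=\sum_i\xi_i(z)\overline{\eta_i(w)}$, define
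$$\Theta(S)=\sum_iQ(\xi_i)\,S\,Q(\eta_i)^*.$$
The Kadison–Schwarz inequality gives $\sum_i Q(\xi_i)Q(\xi_i)^*\le\|\xi\|_\infty^2$, and similarly for $\eta$. So $\Theta$ is normal and $\|\Theta\|\le\|\xi\|_\infty\|\eta\|_\infty$.

The Berezin transform of $Qf$ is $(c_\nu\widetilde C)*f$. This convolution has a real kernel, and its eigenvalue on $\varphi_s$ is $\operatorname{tr}(TC)=t_j$. Applying it in both variables gives $m_\Theta=t_j^2\varphi_s$. Since $\|T\|=\sup_j|t_j|$,
$$\|\varphi_s\|_{\rm map}\le\|\varphi_s\|_{\rm Sch}/\|T\|^2.\tag{14}$$

We now bound $\|T\|$ from below. Polarizing $\widetilde T=b_\nu(s)\varphi_s$ gives, with $u=\langle z,w\rangle$,
$$\langle TK_w,K_z\rangle=b_\nu(s)(1-u)^{-\nu}\,{}_2F_1\Big(s,n-s;n;\frac{u}{u-1}\Big).$$
Every $y$ with $|y|\le\frac14$ equals $u/(u-1)$ for some $|u|\le\frac13$. Hence $|b_\nu(s)\,{}_2F_1(s,n-s;n;y)|\lesssim\|T\|$ on that disc. Cauchy's estimate gives
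$$\|T\|\gtrsim|b_\nu(s)|\,\frac{|(s)_l(n-s)_l|}{4^l\,(n)_l\,l!}\ge|b_\nu(s)|\,\frac{(|\tau|/2)^{2l}}{(l+1)^{n-1}\,l!^2}.$$
Take $l=\lfloor|\tau|/2\rfloor$. Stirling's formula yields $\|T\|\gtrsim\langle\tau\rangle^{-N}e^{(1-\pi)|\tau|}$. With (14), this proves the first claim.

If $\operatorname{Re}s=n/2$, we may take $\xi=\eta$, and $t_j$ is real. So the map $\Upsilon$ with diagonal $\varphi_s$ is completely positive. It is covariant by uniqueness. Since $\pi$ is irreducible, $\Upsilon(I)=\|\Upsilon\|I$.

Polarizing the diagonal near the origin and continuing analytically gives
$$\langle\Upsilon(K_z\otimes K_z)1,1\rangle={}_2F_1(s,n-s;n;|z|^2).$$
Therefore
$$\|\Upsilon\|=c_\nu\int(1-|z|^2)^\nu\,{}_2F_1(s,n-s;n;|z|^2)\,d\lambda={}_2F_1(s,n-s;\nu;1)=\frac1{b_\nu(s)}.\qquad∎$$

**Proof of the upper bound.** Insert Lemmas 3 and 4, (11) and (13) into (10). For $a=\sigma+i\tau$ this gives
$$\|x^a\|_{\rm map}\lesssim\frac{|a|}{\sigma}\langle\tau\rangle^Ne^{(2\pi-2)|\tau|}.$$
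Since $2\pi-2<3\pi/2$, formula (8) yields $\|\Phi_k\|\lesssim k^\sigma/\sigma$. For large $k$, take $\sigma=1/\log k$. ∎

## 4. The lower bound

The argument is modelled on the behaviour of sharp radial cutoffs on trees; compare [HSS].

By Lemma 1 and Euler's integral,
$$m_k=\frac{c_\mu}{c_{\mu+\nu}}\,\mathbb E\Big(\frac{x}{x+(1-x)\beta}\Big)^\nu,\qquad\beta\sim\operatorname{Beta}(\nu,\nu+k).$$
Thus $0\le m_k\le1$, and $m_k$ increases with $x$. As $k\to\infty$, the prefactor tends to $1$ and $k\beta$ tends in law to a Gamma variable. So there is a constant $M$ such that, for large $k$,
$$m_k\ge0.9\ \text{ if }x\ge M/k,\qquad m_k\le0.1\ \text{ if }x\le1/(Mk).\tag{15}$$

Identify a complex disc through $0$ with the upper half-plane. There $x(z,w)=4\operatorname{Im}z\operatorname{Im}w/|z-\bar w|^2$. For $u\in[0,1)$, let $z_i(u)$ be the point at height $2^{-i}$ above the centre of the dyadic interval of length $2^{-i}$ containing $u$. These points form a separated set.

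Take any factorization $m_k=\langle\xi,\eta\rangle$ on this set. Put $f_i=\xi\circ z_i$ and $h_j=\eta\circ z_j$. Let $E_d$ be the dyadic conditional expectation of level $d$ on $[0,1)$.

Put $R=\lfloor\log_2(k/2M)\rfloor$, and fix a large integer $\ell$ depending only on $M$. Consider indices
$$\ell\le d\le R,\qquad d\le i\le d+R,\qquad j=2d+R-i.$$
If $u,v$ lie in one interval of level $d$, then $x(z_i(u),z_j(v))\ge\frac45 2^{-R}\ge M/k$. By (15), $\langle E_df_i,h_j\rangle\ge0.9$.

If $u,v$ are chosen independently in one interval of level $d-\ell$, then $|u-v|\ge2^{\ell-d-3}$ with probability at least $3/4$. In that event $x\le2^{10-2\ell-R}\le1/(Mk)$. So $\langle E_{d-\ell}f_i,h_j\rangle\le0.35$.

The projections $P_d=E_d-E_{d-\ell}$ satisfy $\sum_d\|P_df\|^2\le\ell\|f\|^2$. Summing over $(d,i)$ and applying Cauchy–Schwarz,
$$R^2\lesssim\sum_{d,i}\langle P_df_i,P_dh_{2d+R-i}\rangle\le\ell(2R+1)\|\xi\|_\infty\|\eta\|_\infty.$$
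Hence the restricted kernel has Schur norm $\gtrsim R$. By (5), $\|\Phi_k\|\gtrsim\log k$. Since $\Phi_k(I)=I$ for every $k$, Theorem B(a) follows. ∎

## 5. Summation and the correspondence theorem on the ball

**Proof of Theorem B(b).** For fixed $\varepsilon$ we have $w_k(\varepsilon)=O(k^{-1-\varepsilon})$. By (a), the series converges absolutely to a normal map. We identify it as a composition of two completely positive maps. Such maps between different weights were used by Rădulescu [R].

The kernel $(1-\langle z,w\rangle)^{-\varepsilon}$ is positive definite. Let $H_\varepsilon$ be its Hilbert space. The rule $K_z^{\nu+\varepsilon}\mapsto K_z^\nu\otimes K_z^\varepsilon$ defines an isometry $U$ from $H_{\nu+\varepsilon}$ into the Hilbert tensor product $H_\nu\otimes H_\varepsilon$. The map
$$J:B(H_\nu)\to B(H_{\nu+\varepsilon}),\qquad J(S)=U^*(S\otimes I)U,$$
is normal, unital and completely positive. It preserves Berezin transforms.

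For $C\ge0$ on $H_\nu$ we have $\operatorname{tr}C=c_\nu\int\widetilde C\,d\lambda$, and likewise on $H_{\nu+\varepsilon}$. So $(c_\nu/c_{\nu+\varepsilon})J$ preserves traces. Its adjoint $E:B(H_{\nu+\varepsilon})\to B(H_\nu)$ is normal, unital and completely positive. The identity $\operatorname{tr}(T_fC)=c_\nu\int f\widetilde C\,d\lambda$ shows that $E(T_f^{\nu+\varepsilon})=T_f^\nu$.

We claim that $\Lambda_\varepsilon=EJ$. Let $f=\varphi_s(\cdot,w)$ with $\operatorname{Re}s=n/2$. Comparing Berezin transforms gives $J(T_f^\nu)=(b_\nu/b_{\nu+\varepsilon})(s)\,T_f^{\nu+\varepsilon}$. Hence
$$EJ(T_f)=\frac{b_\nu(s)}{b_{\nu+\varepsilon}(s)}\,T_f.$$
On the other hand, $\Phi_kT_f=b_{\nu+k}(s)T_f$ by (6), and Gauss's formula gives
$$\sum_kw_k(\varepsilon)b_{\nu+k}(s)=\frac{b_\nu(s)}{Z_\varepsilon}\,{}_2F_1(\nu-s,\nu-n+s;2\nu-n+\varepsilon;1)=\frac{b_\nu(s)}{b_{\nu+\varepsilon}(s)}.$$
So the two maps agree on these $T_f$.

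It remains to see that these operators span a weak\*-dense subspace. If a trace-class $C$ annihilates them all, then $\widetilde C\in L^1$, and (7) gives $\mathcal B_a\widetilde C=0$ for all $a>n$. Letting $a\to\infty$ gives $\widetilde C=0$, so $C=0$. ∎

**Proof of Theorem B(c).** (1)⇒(2). We first recall why $\Phi_kT_f\to T_f$ for $f\in L^\infty$ [S1, DDMO]. By (6), $\Phi_kT_f=Q_{C_k}f$, where
$$C_k=c_{\nu+k}\int(1-|u|^2)^{\nu+k}\,k_u\otimes k_u\,d\lambda(u).$$
These operators tend to $k_0\otimes k_0$ in trace norm, so (3) gives the convergence.

For each fixed $k$, $w_k(\varepsilon)\to0$ as $\varepsilon\to0$. Hence $\Lambda_\varepsilon T_f\to T_f$. By (b), $\|\Lambda_\varepsilon\|=1$. The density theorem of Xia and Dewage extends the convergence to all of $\mathcal T$.

(2)⇒(3). For $f=B_kS$, the function $\Delta f$ is bounded and $\Delta T_f=T_{\Delta f}$. Thus $\Phi_kS\in\mathcal D$, and so $\Lambda_\varepsilon S\in\overline{\mathcal D}$.

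(3)⇒(1). For $S\in\mathcal D$, the definition of $B_k$ gives
$$\Phi_{k+1}S-\Phi_kS=-\frac{\Phi_k(\Delta S)}{(\nu+k)(\nu+k-n)}.$$
By (a), the Toeplitz operators $\Phi_kS$ converge in norm at the stated rate. By (6), their limit has Berezin transform $\widetilde S$, so it equals $S$. ∎

**Proof of (C) on the ball.** Let $A$ be admissible. If $f\in A$, then $\widetilde{T_f}=\mathcal B_\nu f\in A$. This gives the inclusion from left to right.

Conversely, let $S\in\mathcal T$ with $\widetilde S\in A$. By (2), $B_kS\in A$ for every $k$. By Theorem B,
$$S=\lim_{\varepsilon\to0}\ \lim_{l\to\infty}\ T_{f_{\varepsilon,l}},\qquad f_{\varepsilon,l}=\sum_{k\le l}w_k(\varepsilon)B_kS\in A,$$
with both limits in norm. ∎

Corollary C is the case where $A$ consists of the $L$-invariant functions in $BUC$.

## 6. Failure in higher rank

Now let $\Omega$ have rank at least two. Then $G$ is a connected simple Lie group with trivial centre and real rank at least two. By Borel's theorem it contains a cocompact lattice $L$. We use (4) and (5) with $(g_i)=(\gamma)_{\gamma\in L}$.

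Let $M_0A(L)$ be the space of functions $m$ on $L$ for which the kernel $m(\gamma^{-1}\gamma')$ has finite Schur norm. It is the dual of $Q(L)$, the completion of the finitely supported functions in the dual norm. The group $L$ has the *approximation property* if the constant $1$ lies in the weak\* closure of the finitely supported functions in $M_0A(L)$. We use two theorems.

- A lattice in a second countable locally compact group has the approximation property if and only if the ambient group does (Haagerup–Kraus [HK]).
- A connected simple Lie group with finite centre and real rank at least two does not have it (Haagerup–de Laat [HL], following Lafforgue–de la Salle [LS]).

By Hahn–Banach, there is therefore $\omega\in Q(L)$ with
$$\omega(1)=1,\qquad\omega(m)=0\quad\text{for all }m\in\ell^1(L).\tag{16}$$

**Step 1: the approximating maps have summable diagonals.** Let $\Psi(S)=T_{\psi*\widetilde S}$, with $\psi\in L^1$ radial. Let $f_w$ be the Berezin transform of $k_0\otimes k_w$. Then $m_\Psi(0,w)=c_\nu\int(\psi*f_w)\overline{f_w}\,d\lambda$. By Young's inequality,
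$$|m_\Psi(0,w)|\le c_\nu\|\psi\|_1\int|\langle k_u,k_0\rangle|^2|\langle k_u,k_w\rangle|^2\,d\lambda(u).$$
Since $\sum_\gamma|\langle k_u,k_{\gamma0}\rangle|^2\le\|V\|^2$, the function $\gamma\mapsto m_\Psi(0,\gamma0)$ belongs to $\ell^1(L)$. So $\omega(m_\Psi)=0$. The identity map has diagonal $1$, so $\omega(m_{\rm id})=1$.

**Step 2: test operators.** Consider the functionals
$$m\mapsto\operatorname{tr}\big(Y(m\circ X)\big),\qquad\|X\|\le1,\quad\|Y\|_1\le1,$$
where $X,Y$ are finitely supported matrices on $L$. They lie in the unit ball of $Q(L)$ and norm its dual. Their closed absolutely convex hull is thus the whole unit ball. By successive approximation, $\omega$ is an $\ell^1$-combination of them.

Apply (5) to each term, expand the finite expectations, and relabel. We may also multiply the first matrices by a sufficiently slow null sequence and divide the second matrices by it. This gives finitely supported matrices $X_j$ and trace-class operators $R_j$ such that
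$$\|X_j\|\to0,\qquad\sum_j\|R_j\|_1<\infty,\qquad\omega(m_\Psi)=\sum_j\operatorname{tr}\big(R_j\Psi(S_j)\big),$$
where $S_j=VX_jV^*$. The last identity holds for every bounded covariant map $\Psi$. By Step 1, every map $\Psi(S)=T_{\psi*\widetilde S}$ therefore satisfies
$$\sup_j\|S_j-\Psi(S_j)\|\ge\delta:=\Big(\sum_j\|R_j\|_1\Big)^{-1}.\tag{17}$$

**Step 3: a criterion for membership in $\mathcal T$.** Suppose that $X$ is bounded on $\ell^2(L)$ and has finite propagation. This means that $X_{\gamma,\gamma'}=0$ unless $\gamma^{-1}\gamma'$ lies in a fixed finite set. We show that $VXV^*\in\mathcal T$, using an idea from [X].

For $e\in\ell^\infty(L)$ put
$$F(z,w)=V_z\operatorname{diag}(e)V_w^*=\sum_\gamma e_\gamma\,\alpha_\gamma(K_z\otimes K_w).$$
In operator norm, $F$ is antiholomorphic in $z$ and holomorphic in $w$. The average of $F(z,z)$ over a small ball is a Toeplitz operator. Its symbol is bounded, by bounded overlap. Shrinking the ball gives $F(z,z)\in\mathcal T$.

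So the image of $F$ in $B(H)/\mathcal T$ vanishes on the diagonal, and hence everywhere. The operator $VXV^*$ is a finite sum of operators of the form $F(0,\gamma0)$, which proves the claim.

**Step 4: one operator containing all the tests.** Choose a sequence $j(l)$ in which every index occurs infinitely often. Choose finite sets $F_j\subset L$ containing the identity, with $X_j$ supported in $F_j\times F_j$. Choose $\gamma_l\in L$ so that $\gamma_lF_{j(l)}$ and $\gamma_{l'}F_{j(l')}$ have word distance at least $\max(l,l')$ whenever $l\ne l'$. Put
$$S=\sum_{l\ge1}\alpha_{\gamma_l}(S_{j(l)})=VXV^*.$$
Here $X$ is block diagonal. Its $l$-th block is a translate of $X_{j(l)}$, conjugated by a diagonal unitary.

The blocks with $j(l)\le j_0$ form a matrix of finite propagation. The remaining blocks have norm at most $\sup_{j>j_0}\|X_j\|$, which tends to zero as $j_0\to\infty$. By Step 3, $S\in\mathcal T$.

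Fix $j$, and let $l\to\infty$ through indices with $j(l)=j$. After translation by $\gamma_l^{-1}$, all the other blocks leave every finite set. Hence $\alpha_{\gamma_l}^{-1}(S)\to S_j$ in the weak\* topology. Each map $\Psi$ of Step 1 is normal and covariant, so
$$\|S_j-\Psi(S_j)\|\le\|S-\Psi(S)\|\quad\text{for all }j.$$
By (17), $\|S-T_{\psi*\widetilde S}\|\ge\delta$ for every radial $\psi\in L^1$.

Finally, let $A$ be the uniform closure of $\{\psi*\widetilde S:\psi\in L^1\text{ radial}\}$. It is admissible and contains $\widetilde S$. But $S$ has distance at least $\delta$ from $\{T_f:f\in A\}$. So (C) fails, and Theorem A is proved. ∎

By (2), the same $S$ has distance at least $\delta$ from $T_{D\widetilde S}$ for every invariant differential operator $D$. In higher rank, therefore, no linear summation of the operators $T_{B_kS}$ recovers $S$, even with coefficients chosen to depend on $S$.
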